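# Local–global divisibility on elliptic curves: the exceptional primes in a given degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over a number field $k$ of degree $d$, and let $p\ge5$ be prime. We prove that the local–global principle for divisibility by every power of $p$ holds on $E$ unless $p\mid d$ or $p-1\mid 2d$. In particular it holds for all $p>2d+1$. The best previous bound valid for all curves was exponential in $d$. The criterion is optimal: if $d\ge p^{10}$ and either divisibility holds, there are counterexamples in degree $d$. More precisely, when $k$ does not contain $\mathbb Q(\zeta_p+\zeta_p^{-1})$, the obstruction group is cyclic, and its order divides the ramification index of every place of $k$ above $p$.

## 1. Introduction

Let $E$ be an elliptic curve over a number field $k$, let $p$ be a prime, and put $d=[k:\mathbb Q]$. A point $P\in E(k)$ is *locally divisible* by $p^n$ if $P\in p^nE(k_{\mathfrak p})$ for all but finitely many places $\mathfrak p$. It is a *counterexample* for $p^n$ if, in addition, $P\notin p^nE(k)$.

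For a group $G$ acting on a module $M$, call a cocycle $Z:G\to M$ *locally trivial* if $Z(g)\in(g-1)M$ for all $g\in G$. The classes of such cocycles form a subgroup $H^1_{\rm loc}(G,M)$ of $H^1(G,M)$. Put
$$\mathcal H_n(E/k)=H^1_{\rm loc}\big(\mathrm{Gal}(k(E[p^n])/k),\,E[p^n]\big).$$
Inflation identifies $\mathcal H_n(E/k)$ with the group of classes in $H^1(k,E[p^n])$ that vanish at almost all places ([DZ1]; see [CL, Lemma 2.2] and its proof). So $P$ is locally divisible by $p^n$ exactly when its Kummer class lies in $\mathcal H_n(E/k)$. If this group vanishes, there are no counterexamples.

We write $\mathbb Q(\zeta_p)^+=\mathbb Q(\zeta_p+\zeta_p^{-1})$.

### Previous results

* Building on work of Dvornicich and Zannier [DZ1, DZ2], Paladino, Ranieri and Viada [PRV1] proved that $\mathcal H_n(E/k)=0$ if $k\not\supset\mathbb Q(\zeta_p)^+$ and $E(k)$ has no point of order $p$. By the Merel–Oesterlé bound, the principle therefore holds for $p>(1+3^{d/2})^2$. To our knowledge this has remained the best bound valid for all curves in general degree.
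* Over $\mathbb Q$ the principle holds for $p\ge5$ ([PRV2]; see also [LW]). It fails for $2^n$ and $3^n$ for every $n\ge2$ (see [Cr]).
* Ranieri [Ra] determined the mod $p$ Galois images that can occur in a counterexample. Alessandrì and Paladino [AP] gave finer conditions on the mod $p^n$ image.
* Creutz and Lu [CL] treated CM curves. They also showed that, for given $d$ and $p\ge17$ with $p>2d+1$, at most finitely many curves in degree $d$ have some $\mathcal H_n\neq0$. They expected that there are no exceptions "for most (if not all) primes". They settled the case $p=7$, $d=2$.

### New results

**Theorem 1.** *Let $k$ be a number field that does not contain $\mathbb Q(\zeta_p)^+$ (so $p\ge5$). Let $E/k$ be an elliptic curve and let $n\ge1$. Then $\mathcal H_n(E/k)$ is cyclic. If its order is $p^j$, then:*

1. *$p^j$ divides the ramification index $e(\mathfrak p|p)$ of every place $\mathfrak p$ of $k$ above $p$, and hence divides $[k:\mathbb Q]$;*
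2. *$E(k)$ contains a point of order $p^j$.*

Part 2 contains the main theorem of [PRV1]. Part 1 is the main new statement. It gives vanishing with no hypothesis on $E$.

**Corollary 2.** *Let $p\ge5$, and let $k$ be a number field of degree $d$. Assume one of the following.*

* *(a) $k\not\supset\mathbb Q(\zeta_p)^+$, and some place of $k$ above $p$ is at most tamely ramified.*
* *(b) Some place of $k$ above $p$ has ramification index divisible by neither $p$ nor $(p-1)/2$. For example, $p$ is unramified in $k$.*
* *(c) $p\nmid d$ and $p-1\nmid 2d$. For example, $p>2d+1$.*

*Then $\mathcal H_n(E/k)=0$ for every elliptic curve $E/k$ and every $n$. Consequently every point of $E(k)$ that is locally divisible by $p^n$ is divisible by $p^n$. Moreover, the Tate–Shafarevich group of $E/k$ is contained in $p^nH^1(k,E)$.*

This confirms the expectation of Creutz and Lu for all primes. The last assertion concerns a question of Cassels, which Çiperiani and Stix [ÇS, Theorem B] answered for $p$ above a bound exponential in $d$.

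In degree $d$, only $O_\varepsilon(d^\varepsilon)$ primes fail condition (c). For small $d$, the primes $p\ge5$ that fail it are as follows.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p$ | none | 5 | 7 | 5 | 5, 11 | 5, 7, 13 | 7 | 5, 17 | 7, 19 | 5, 11 |

By (a), the principle holds for all $p\ge5$ over every quadratic field other than $\mathbb Q(\sqrt5)$, and over every cubic field other than $\mathbb Q(\zeta_7)^+$.

Our second theorem shows that these criteria are optimal. It produces actual points, not only cohomology classes.

**Theorem 3.** *Let $p\ge5$.*

1. *Let $n\ge2$ and $d\ge p^{10}$. There is a counterexample for $p^n$ over some number field of degree $d$ if and only if $p\mid d$ or $p-1\mid 2d$.*
2. *Let $j\ge1$, and let $d\ge p^{10j}$ be a multiple of $p^j$. Then there are a field $k\not\supset\mathbb Q(\zeta_p)^+$ of degree $d$, an elliptic curve $E/k$, and a point that is locally divisible by $p^{2j}$ and has order $p^j$ in $E(k)/p^{2j}E(k)$.*

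We do not decide the cases with $d<p^{10}$ in which $p\mid d$ or $p-1\mid2d$, such as $p=5$ over $\mathbb Q(\sqrt5)$. For the group $\mathcal H_2$, the bound $2d+1$ is already attained in small degree: the CM curves of [CL] have $\mathcal H_2\ne0$ with $p=2d+1\in\{7,11,19,43,67,163\}$.

### Method

No bound on torsion or isogenies is used. In §2 we show that a nonzero class in $\mathcal H_n$ forces the Tate module to be reducible to high precision. The logarithms of its two diagonal characters are then approximately proportional, and neither vanishes. This is in tension with the Hodge–Tate weights being $0$ and $1$. In §§3–4, a quantitative form of Tate's theorem that $\log\chi\ne0$ in $H^1(K,\mathbb C_p)$ shows that it can happen only under wild ramification. Theorem 3 is proved in §5.

**Notation.** From now on $p\ge5$. The valuation $v$ on $\mathbb C_p$ is normalized by $v(p)=1$, and $p^\infty$ means $0$. The $p$-adic cyclotomic character is $\chi$. The Iwasawa logarithm $\log:\mathbb C_p^\times\to\mathbb C_p$ is a Galois-equivariant homomorphism, and $v(\log(1+x))=v(x)$ when $v(x)>1/(p-1)$. Cocycles are continuous. Matrices act on column vectors, with standard basis $e_1,e_2$, and
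$$u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad l(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$

## 2. Groups with nonzero local cohomology

In this section $M=(\mathbb Z/p^n)^2$, and $G\subset\mathrm{GL}_2(\mathbb Z_p)$ is a closed subgroup such that

* the image of $\det G$ in $\mathbb F_p^\times$ has order at least $3$, and
* $H^1_{\rm loc}(G,M)\neq0$.

Lemmas 4 and 5 are $p$-adic versions of results of [DZ2] and [PRV1]. We include proofs. Let $I_1$ be the pro-$p$ group of matrices that are upper unitriangular modulo $p$.

**Lemma 4.** *In a suitable basis, $G=H\rtimes\langle\rho\rangle$, where $H=G\cap I_1$ and $\rho=\mathrm{diag}(\lambda_1,\lambda_2)$. Here $\lambda_1^{p-1}=\lambda_2^{p-1}=1$, and $\lambda_1/\lambda_2$ has order at least $3$.*

*Proof.* Let $\bar G$ be the image of $G$ modulo $p$. Suppose that $g\in G$ reduces to a nontrivial scalar. Then $\lambda=\lim g^{p^i}\in G$ is a scalar with $\lambda-1$ a unit. For any cocycle $Z$, the equality $Z(\lambda g')=Z(g'\lambda)$ gives
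$$(\lambda-1)Z(g')=(g'-1)Z(\lambda)\qquad(g'\in G).\tag{2.1}$$
So $H^1(G,M)=0$, a contradiction. Thus $\bar G$ contains no nontrivial scalar, and it embeds in $\mathrm{PGL}_2(\mathbb F_p)$.

We claim that $\bar G$ stabilizes a line. If $p$ divides $|\bar G|$, then $\bar G$ stabilizes a line or contains $\mathrm{SL}_2(\mathbb F_p)$ [Se, Prop. 15]. The latter is impossible because $-1\notin\bar G$.

If $p\nmid|\bar G|$, then $\bar G$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ [Se, Prop. 16]. The determinant gives a cyclic quotient of order at least $3$, so $\bar G$ is cyclic or $A_4$. A Klein four-subgroup of $\mathrm{GL}_2(\mathbb F_p)$ is diagonalizable and so contains $-1$. This excludes $A_4$, and hence $\bar G=\langle\bar g\rangle$. If the eigenvalues of $\bar g$ were not in $\mathbb F_p$, then $\bar g^{p+1}$ would be the nontrivial scalar $\det\bar g$. This proves the claim.

Put $\bar G$ in upper triangular form. If $\bar g\in\bar G$ has equal diagonal entries, then $\bar g^p$ is scalar, so both entries are $1$. The ratio of the diagonal entries therefore embeds $G/H$ in $\mathbb F_p^\times$, where $H=G\cap I_1$. The group $G/H$ has order at least $3$, since the determinant modulo $p$ factors through it.

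Let $g$ map to a generator of $G/H$, and put $\rho=\lim g^{p^i}$. Then $\rho^{p-1}=1$, and $\rho$ maps to the same generator. It is diagonalizable over $\mathbb Z_p$, with eigenvalues distinct modulo $p$. Choose an eigenbasis whose first vector reduces into the $\bar G$-stable line. ∎

Let $U^+$, $D$ and $U^-$ be the subgroups of upper unitriangular, diagonal and lower unitriangular matrices in $H$. Write
$$U^+=u(p^b\mathbb Z_p),\qquad U^-=l(p^c\mathbb Z_p),\qquad 0\le b,c\le\infty .$$
Note that $b+c\ge1$.

**Lemma 5.** *Every $g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in H$ satisfies $\alpha\equiv\delta\equiv1 \pmod p$, $v(\beta)\ge b$ and $v(\gamma)\ge c$. In the factorization*
$$g=l(\gamma/\alpha)\cdot\mathrm{diag}(\alpha,\ \delta-\beta\gamma/\alpha)\cdot u(\beta/\alpha),\tag{2.2}$$
*the factors lie in $U^-$, $D$ and $U^+$ respectively.*

*Proof.* Let $\mathfrak P$ be the set of integral matrices that are strictly upper triangular modulo $p$, and put $I_i=1+\mathfrak P^i$. These groups form a basis of neighbourhoods of $1$. The quotient $V_i=I_i/I_{i+1}$ is an $\mathbb F_p$-vector space and is central in $I_1/I_{i+1}$.

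Let $S_1,S_0,S_{-1}$ be the upper unitriangular, diagonal and lower unitriangular subgroups of $I_1$. Put $\mu=\lambda_1/\lambda_2$. Conjugation by $\rho$ raises each element of $S_\nu$ to the $p$-adic power $\mu^\nu$. The numbers $\mu,1,\mu^{-1}$ are distinct modulo $p$. So $V_i$ is the direct sum of the images of the groups $S_\nu\cap I_i$, and these images are the eigenspaces of $\rho$. The image $W_i$ of $H\cap I_i$ in $V_i$ is $\rho$-stable, so it contains the eigencomponents of each of its elements.

*Claim: every $s\in S_\nu\cap HI_i$ is congruent modulo $I_i$ to an element of $S_\nu\cap H$.*

Choose $h\in H$ with $h\equiv s\,z_1z_0z_{-1}\pmod{I_{i+1}}$, where $z_\kappa\in S_\kappa\cap I_i$. By centrality,
$$\rho h\rho^{-1}h^{-\mu^\nu}\equiv\prod_\kappa z_\kappa^{\,\mu^\kappa-\mu^\nu}\pmod{I_{i+1}}.$$
The left side lies in $H\cap I_i$. Hence the class of $z_\kappa$ lies in $W_i$ for $\kappa\ne\nu$, and so $sz_\nu\in S_\nu\cap HI_{i+1}$. Iterating and passing to the limit proves the claim.

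Let $H'$ be the closed subgroup generated by $U^+,D,U^-$. Apply the claim, with $i+1$ in place of $i$, to representatives in $S_\nu\cap I_i$ of the eigenvectors in $W_i$. It shows that $H'\cap I_i$ surjects onto $W_i$ for every $i$. Hence $H'=H$.

The matrices with $\alpha\equiv\delta\equiv1\pmod p$, $v(\beta)\ge b$ and $v(\gamma)\ge c$ form a closed group. It contains $U^+$, $D$ and $U^-$, and so contains $H$. The outer factors in (2.2) therefore lie in $H$, and hence so does the middle one. ∎

The statement of Lemma 5 remains true after interchanging $e_1$ and $e_2$. Indeed, its first assertion is symmetric and implies the second. We allow this interchange below.

The next proposition is the group-theoretic input to Theorem 1. The normalization of cocycles in Step 1 follows [PRV1, PRV2]. The idea of testing the local condition on a product $g$ for which $g-1$ is singular, used in Step 3, appears in [AP, §2]. We need a version that keeps track of the order of the class.

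**Proposition 6.** *The group $H^1_{\rm loc}(G,M)$ is cyclic. Let $p^j$ be its order. After possibly interchanging $e_1$ and $e_2$, the following hold.*

1. *$G$ fixes $e_1$ modulo $p^j$, and $H=\{g\in G:\det g\equiv1 \pmod p\}$.*
2. *There are nonzero $A_1,A_2\in p\mathbb Z_p$, with valuations $a_1,a_2$, and a function $r:H\to\mathbb Z_p$, such that*
$$b+c\ge a_1+a_2+2j-1,\tag{2.3}$$
*and every $g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in H$ satisfies*
$$\begin{aligned}\log\alpha&=r(g)A_1,\\ \log\delta&\equiv r(g)A_2 &&\pmod{p^{a_2+j}},\\ \log\det g&\equiv r(g)(A_1+A_2)&&\pmod{p^{a_2+j}}.\end{aligned}\tag{2.4}$$

*Proof.* **Step 1: normalization.** Let $Z$ be a locally trivial cocycle, and put $\tilde D=\langle\rho\rangle D$. The group $\tilde D$ acts on the $i$-th coordinate of $M$ through a character $\psi_i$ with values in the cyclic group $(\mathbb Z/p^n)^\times$.

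By local triviality, the $i$-th coordinate of $Z|_{\tilde D}$ vanishes on $\ker\psi_i$. It is therefore a locally trivial cocycle of the cyclic group $\psi_i(\tilde D)$, and hence a coboundary. After subtracting a coboundary from $Z$, we may assume $Z|_{\tilde D}=0$. Then
$$Z(\sigma g\sigma^{-1})=\sigma Z(g)\qquad(\sigma\in\tilde D,\ g\in G).$$

The groups $U^\pm$ are procyclic, so $Z$ is a coboundary on each of them. Thus there are $t,t'\in\mathbb Z_p$ with
$$Z(l(x))=tx\,e_2\quad(x\in p^c\mathbb Z_p),\qquad Z(u(y))=t'y\,e_1\quad(y\in p^b\mathbb Z_p).$$
For $\sigma=\mathrm{diag}(\alpha,\delta)\in\tilde D$ we have $\sigma l(x)\sigma^{-1}=l(x\delta/\alpha)$ and $\sigma u(y)\sigma^{-1}=u(y\alpha/\delta)$. Equivariance gives
$$(\alpha-1)\,tp^c\equiv0,\qquad(\delta-1)\,t'p^b\equiv0\pmod{p^n}.\tag{2.5}$$

Take $\sigma=\rho$. If $\lambda_1\ne1$, then $Z|_{U^-}=0$. If $\lambda_2\ne1$, then $Z|_{U^+}=0$. Since $H^1_{\rm loc}(G,M)\ne0$, Lemma 5 shows that one of the $\lambda_i$ equals $1$. Interchange the basis vectors if necessary, so that $\lambda_1=1\ne\lambda_2$. Then $\det\rho$ has the same order as $\rho$, which gives the description of $H$ in part 1.

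Every normalized locally trivial cocycle now vanishes on $\tilde D$ and on $U^+$. It is determined by $Z(l(p^c))\in(\mathbb Z/p^n)e_2$. So these cocycles form a cyclic group, and its quotient $H^1_{\rm loc}(G,M)$ is cyclic.

**Step 2: the order of the class.** Let $Z$ be normalized and represent a generator, of order $p^j$ with $j\ge1$. Let $a_1$ be the minimum of $v(\alpha-1)$ over $\mathrm{diag}(\alpha,\delta)\in D$.

If $p^{j-1}tp^c\equiv0\pmod{p^n}$, then $p^{j-1}Z=0$. If $p^{j-1}tp^{a_1}\equiv0\pmod{p^n}$, then $p^{j-1}Z$ agrees with the coboundary of $p^{j-1}te_1$ on $\rho$, $D$, $U^+$ and $U^-$, and hence on $G$. Both are impossible. So $a_1$ and $c$ are finite, and
$$n-v(t)\ge\max(a_1,c)+j.\tag{2.6}$$
On the other hand, (2.5) gives $a_1+c\ge n-v(t)$. Hence $\min(a_1,c)\ge j$. So $\rho$, $D$, $U^+$ and $U^-$ all fix $e_1$ modulo $p^j$. This completes part 1.

**Step 3: singular elements.** We show that, for $\sigma=\mathrm{diag}(\alpha,\delta)\in D$,
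$$v(\alpha-1)<a_1+j\quad\Longrightarrow\quad v(\alpha-1)+v(\delta-1)<b+c.\tag{2.7}$$
In particular the conclusion asserts that $\delta\ne1$, even when $b=\infty$.

Suppose that $\sigma$ violates (2.7). Put $x=p^c$ and $y=(\alpha-1)(\delta-1)/(\alpha x)$. Then $y\in p^b\mathbb Z_p$. So $g=l(x)\,\sigma\,u(y)$ lies in $G$, and $Z(g)=tx\,e_2$. We have
$$g-1=\begin{pmatrix}\alpha-1&\alpha y\\ \alpha x&\alpha xy+\delta-1\end{pmatrix},$$
and the choice of $y$ gives $(\alpha x,\ 1-\alpha)\,(g-1)=0$. The row vector
$$\xi=p^{-\min(c,\,v(\alpha-1))}\,(\alpha x,\ 1-\alpha)$$
has entries in $\mathbb Z_p$ and annihilates $(g-1)M$. By local triviality, $\xi Z(g)=0$ in $\mathbb Z/p^n$. This says that
$$v(t)+\max(c,\,v(\alpha-1))\ge n.$$
Since $v(\alpha-1)<a_1+j$, this contradicts (2.6).

**Step 4: the diagonal lattice.** The set
$$\Lambda=\{(\log\alpha,\log\delta):\mathrm{diag}(\alpha,\delta)\in D\}$$
is a $\mathbb Z_p$-submodule of $(p\mathbb Z_p)^2$. Choose $(A_1,A_2)\in\Lambda$ with $v(A_1)=a_1$, and put $a_2=v(A_2)$. Applying (2.7) to the element with logarithm $p^{j-1}(A_1,A_2)$ gives $A_2\neq0$ and (2.3).

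Suppose that $(0,Y)\in\Lambda$ with $v(Y)<a_2+j$. Then $p^{j-1}A_2\in\mathbb Z_pY$, so $(p^{j-1}A_1,0)\in\Lambda$. This contradicts (2.7). Hence every $(X,Y)\in\Lambda$ satisfies
$$X/A_1\in\mathbb Z_p,\qquad Y\equiv(X/A_1)A_2\pmod{p^{a_2+j}}.$$

For $g\in H$ put $r(g)=(\log\alpha)/A_1$ and $\delta'=\delta-\beta\gamma/\alpha$. By Lemma 5, $(\log\alpha,\log\delta')\in\Lambda$. Moreover $\det g=\alpha\delta'$ and $v(\delta-\delta')\ge b+c\ge a_2+j$. This gives (2.4). ∎

## 3. How close is $\log\chi$ to a coboundary?

Let $K/\mathbb Q_p$ be a finite extension with absolute Galois group $G_K$, and put $K_\infty=K(\mu_{p^\infty})$. We use two standard theorems.

**(T1)** [Ta, §3.2, Prop. 9] For every finite extension $L/K_\infty$, the set $\mathrm{Tr}_{L/K_\infty}(\mathcal O_L)$ contains the maximal ideal of $\mathcal O_{K_\infty}$.

**(T2)** (Hodge–Tate decomposition; [Ta] for good reduction, [Fo] in general.) For every elliptic curve $E/K$ there is a $G_K$-equivariant $\mathbb C_p$-linear isomorphism $T_pE\otimes_{\mathbb Z_p}\mathbb C_p\cong\mathbb C_p\oplus\mathbb C_p(1)$.

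The next lemma uses Tate's method of normalized traces. The important feature is that the bound does not depend on the tame ramification of $K$.

**Lemma 7.** *Suppose that $\zeta_p\in K$, and let $p^w$ be the exact power of $p$ dividing the ramification index of $K/\mathbb Q_p$. Let $z\in\mathbb C_p$ and $R\in\mathbb R$ satisfy*
$$v\big(gz-z-\log\chi(g)\big)\ge R\qquad\text{for all }g\in G_K.$$
*Then $R\le w+1+\dfrac1{p-1}$.*

*Proof.* Since $\bar K$ is dense in $\mathbb C_p$ and $G_K$ acts by isometries, we may assume $z\in\bar K$. Fix $\varepsilon>0$.

*Descent to the cyclotomic tower.* Let $L'/K_\infty$ be a finite Galois extension containing $z$, and write $\mathrm{Tr}$ for its trace. Since $\chi$ is trivial on $G_{K_\infty}$, we have $v(\sigma z-z)\ge R$ for all $\sigma\in\mathrm{Gal}(L'/K_\infty)$. By (T1) there is $y\in\mathcal O_{L'}$ with $v(\mathrm{Tr}\,y)<\varepsilon$. Put $z_1=\mathrm{Tr}(yz)/\mathrm{Tr}(y)\in K_\infty$. Then
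$$z_1-z=\frac1{\mathrm{Tr}\,y}\sum_\sigma\sigma(y)(\sigma z-z)$$
has valuation at least $R-\varepsilon$. Hence
$$v\big(gz_1-z_1-\log\chi(g)\big)\ge R-\varepsilon\qquad(g\in G_K).\tag{3.1}$$
Choose $m\ge w+2$ such that $z_1\in L=K(\zeta)$, where $\zeta$ is a primitive $p^m$-th root of unity.

*The normalized trace over a tame field.* Let $K_0$ be the maximal tamely ramified subextension of $K/\mathbb Q_p$. Then $\zeta_p\in K_0$ and $[K:K_0]=p^w$. Put $L_0=K_0(\zeta)$ and $\pi=\zeta-1$.

We have $v(\pi)=1/((p-1)p^{m-1})$, while the elements of $v(K_0^\times)$ have denominators prime to $p$. So the numbers $v(\pi^s)$, for $0\le s<p^{m-1}$, are distinct modulo $v(K_0^\times)$. It follows that $[L_0:K_0]=p^{m-1}$ and that these powers $\pi^s$ form a $K_0$-basis of $L_0$. Moreover, for $x=\sum c_s\pi^s$ with $c_s\in K_0$,
$$v(x)=\min_s\big(v(c_s)+s\,v(\pi)\big).$$
In particular $v(c_s)\ge v(x)-1/(p-1)$ for every $s$.

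Let $\tau_0=p^{-(m-1)}\mathrm{Tr}_{L_0/K_0}$. For $0<s<p^{m-1}$ we have $\tau_0(\zeta^s)=0$. Hence $\tau_0(\pi^s)=(-1)^s$ for $0\le s<p^{m-1}$, and
$$v(\tau_0(x))\ge v(x)-\frac1{p-1}\qquad(x\in L_0).\tag{3.2}$$

*Conclusion.* Restriction identifies $\mathrm{Gal}(L/K)$ with a subgroup of
$$\mathrm{Gal}(L_0/K_0)=(1+p\mathbb Z_p)/(1+p^m\mathbb Z_p).$$
Let $p^i$ be its index. Comparing degrees gives $[L:L_0]=p^{w-i}$, so $i\le w$. Since $i+1<m$, there is $g\in G_K$ with $v(\log\chi(g))=i+1$.

Let $\tau=[L:K_0]^{-1}\mathrm{Tr}_{L/K_0}=p^{-(w-i)}\,\tau_0\circ\mathrm{Tr}_{L/L_0}$. By (3.2),
$$v(\tau(x))\ge v(x)-(w-i)-\frac1{p-1}\qquad(x\in L).$$
The map $\tau$ kills $gz_1-z_1$ and is the identity on $\mathbb Q_p$. Applying it in (3.1) gives
$$i+1\ge R-\varepsilon-(w-i)-\frac1{p-1}.$$
Now let $\varepsilon\to0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $G\subset\mathrm{GL}_2(\mathbb Z_p)$ be the image of the Galois action on $T_pE$. A locally trivial cocycle $G\to E[p^n]$ vanishes on the kernel of reduction modulo $p^n$. Hence $\mathcal H_n(E/k)=H^1_{\rm loc}(G,E[p^n])$. We may assume that this group is nonzero.

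The determinant of the Galois action is $\chi$. Since $k\not\supset\mathbb Q(\zeta_p)^+$, its image modulo $p$ has order at least $3$. So Proposition 6 applies. It shows that $\mathcal H_n(E/k)$ is cyclic, say of order $p^j$, and that $E(k)$ has a point of order $p^j$.

Let $\mathfrak p$ be a place above $p$, and let $p^w$ be the exact power of $p$ dividing $e(\mathfrak p|p)$. We must show that $j\le w$. Put $K=k_{\mathfrak p}(\zeta_p)$. The $p$-part of its ramification index over $\mathbb Q_p$ is also $p^w$. By Proposition 6(1), $G_K$ maps into $H$. For $g\in G_K$ we write $\alpha,\beta,\gamma,\delta$ and $r(g)$ for the quantities attached to its image.

By (T2), there is a nonzero $G_K$-equivariant $\mathbb Z_p$-linear map $\varphi:T_pE\to\mathbb C_p$. Put $x_i=\varphi(e_i)$. Then
$$gx_1=\alpha x_1+\gamma x_2,\qquad gx_2=\beta x_1+\delta x_2\qquad(g\in G_K).$$
At least one of the following holds:

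* (I) $x_1\ne0$ and $c+v(x_2/x_1)\ge a_1+j-\frac12$;
* (II) $x_2\ne0$ and $b+v(x_1/x_2)\ge a_2+j-\frac12$.

This is clear if $x_1=0$ or $x_2=0$. Otherwise the two left sides add up to $b+c$, and the assertion follows from (2.3).

In case (I) we have $gx_1/x_1=\alpha(1+\eta_g)$ with $v(\eta_g)\ge a_1+j-\frac12$. We put $z=(\log x_1)/A_1$.

In case (II) we have $gx_2/x_2=\delta(1+\eta_g)$ with $v(\eta_g)\ge a_2+j-\frac12$. We put $z=(\log x_2)/A_2$.

In both cases, taking logarithms and using (2.4) gives
$$v\big(gz-z-r(g)\big)\ge j-\tfrac12\qquad(g\in G_K).$$
Put $z'=(A_1+A_2)z$. Since $v(A_1+A_2)\ge1$ and $a_2\geq 1$, the last line of (2.4) gives
$$v\big(gz'-z'-\log\chi(g)\big)\ge j+\tfrac12\qquad(g\in G_K).$$
By Lemma 7,
$$j\le w+\frac12+\frac1{p-1}\le w+\frac34 .$$
As $j$ and $w$ are integers, $j\le w$.

Finally, $[k:\mathbb Q]=\sum_{\mathfrak p\mid p}e(\mathfrak p|p)f(\mathfrak p|p)$, so $p^j$ divides $[k:\mathbb Q]$. ∎

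*Proof of Corollary 2.* Under (a), Theorem 1 gives $\mathcal H_n(E/k)=0$.

If $k\supset\mathbb Q(\zeta_p)^+$, then $(p-1)/2$ divides $d$ and every $e(\mathfrak p|p)$. If every place above $p$ is wildly ramified, then $p$ divides $d$ and every $e(\mathfrak p|p)$. So each of (b) and (c) implies (a).

The assertion about points follows as in §1. For the last assertion, $\mathcal H_n(E/k)=0$ implies that $H^1(k,E[p^n])\to\prod_{\mathfrak p}H^1(k_{\mathfrak p},E[p^n])$ is injective. Since $E[p^n]$ is its own Cartier dual, [Cr, Theorem 2.1] then shows that every class in $H^1(k,E)$ that is divisible by $p^n$ at all places is divisible by $p^n$. This applies in particular to classes that are trivial at all places. ∎

## 5. Counterexamples of prescribed degree

It is known that a nonzero locally trivial class gives a counterexample over *some* number field [DZ2, Ra]. To control the degree, we realize the class over a curve that has a cusp of small degree, and then specialize.

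### 5.1 A family with a rational cusp

Let $N>1$ be a power of $p$, and put $M=(\mathbb Z/N)^2$. Let $F$ be a subfield of $\mathbb Q(\zeta_N)$, and put $\Delta=\mathrm{Gal}(\mathbb Q(\zeta_N)/F)\subset(\mathbb Z/N)^\times$. Fix $\theta\in F^\times$ with $\sqrt\theta\in\mathbb Q(\zeta_N)$. Let $\epsilon:\Delta\to\{\pm1\}$ give the action on $\sqrt\theta$, and put
$$g_a=\epsilon(a)\,\mathrm{diag}(1,a)\qquad(a\in\Delta).$$

Over $F(t)$ consider the elliptic curve and point
$$\mathcal E:\ \theta y^2=x^3+x^2+\theta t^2,\qquad \mathcal P=(-1,t).$$
Let $\mathcal L/F(t)$ be the field generated by all points $Q$ with $NQ=\mathcal P$. A choice of one such point $Q_0$ and of a basis of $\mathcal E[N]$ gives an embedding
$$\mathrm{Gal}(\mathcal L/F(t))\hookrightarrow M\rtimes\mathrm{GL}_2(\mathbb Z/N),\qquad\sigma\mapsto\big(\sigma Q_0-Q_0,\ \sigma|_{\mathcal E[N]}\big).$$

**Lemma 8.**

1. *The image is $\mathcal A=M\rtimes\{g:\det g\in\Delta\}$. The field of constants of $\mathcal L$ is $\mathbb Q(\zeta_N)$, and $\mathcal A$ acts on it through the determinant. The extension $\mathcal L/F(t)$ is unramified outside four geometric points of $\mathbb P^1$.*
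2. *For suitable choices of $Q_0$ and of the basis, there is an $F$-embedding $\mathcal L\hookrightarrow\mathbb Q(\zeta_N)((s))$, sending $t$ into $sF[[s]]$, under which the action of $a\in\Delta$ on coefficients restricts to $(0,g_a)\in\mathcal A$.*

*Proof.* The curve $\mathcal E$ is the quadratic twist by $\theta$ of $\mathcal E_0:y^2=x^3+x^2+\theta t^2$. The latter has $c_4=16$, discriminant $-16\theta t^2(4+27\theta t^2)$, and modular invariant
$$J=\frac{-256}{\theta t^2(4+27\theta t^2)}.$$
Over $\bar{\mathbb Q}$ it defines a rational elliptic surface with four singular fibres. They have type $\mathrm I_2$ at $t=0$, type $\mathrm I_1$ at the two roots of $4+27\theta t^2$, and type $\mathrm{IV}^*$ at $t=\infty$. The extension $\mathcal L/F(t)$ is unramified elsewhere.

*Proof of part 2.* At $t=0$ the point $\mathcal P$ reduces to the smooth point $(-1,0)$, which has order $2$. So $2\mathcal P$ is a nonzero element of the kernel of reduction in $\mathcal E(F((t)))$. By the formal logarithm, this kernel is a $\mathbb Q$-vector space. Hence $\mathcal P$ has infinite order, and it is the sum of a point of order $2$ and an element of that kernel. As $N$ is odd, we can choose $Q_0\in\mathcal E(F((t)))$.

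The curve $\mathcal E_0$ has split multiplicative reduction at $t=0$. So over $F((t))$ it is a Tate curve, with parameter
$$q=J^{-1}+744J^{-2}+\cdots\ \in\ -\frac{\theta t^2}{64}\,\big(1+tF[[t]]\big).$$
Substitute $t=8\theta^{(N-1)/2}s^N$. Then $q\in(-\theta s^2)^N(1+sF[[s]])$, so $q$ has an $N$-th root $q^{1/N}$ in $F((s))$. In the basis $q^{1/N},\zeta_N$ of $\mathcal E_0[N]$, the absolute Galois group of $F((s))$ acts by $\mathrm{diag}(1,\chi)$. Twisting by $\epsilon$ gives part 2.

*Proof of part 1.* By the Weil pairing, it suffices to show that the Galois group over $\bar{\mathbb Q}(t)$ is all of $M\rtimes\mathrm{SL}_2(\mathbb Z/N)$. Let $S$ be its image in $\mathrm{SL}_2(\mathbb Z/N)$.

The modular function field of level $N$ has Galois group $\mathrm{SL}_2(\mathbb Z/N)/\pm1$ over $\bar{\mathbb Q}(J)$, and $[\bar{\mathbb Q}(t):\bar{\mathbb Q}(J)]=4$. So $\pm S$ has index at most $4$. The group $\mathrm{SL}_2(\mathbb Z/N)$ is generated by elements of $p$-power order. Since $p\ge5$, it has no proper subgroup of index at most $4$. Hence $\pm S$ is the whole group. Then $S$ has index at most $2$, so $S=\mathrm{SL}_2(\mathbb Z/N)$.

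Next we show that $\mathcal P\notin p\,\mathcal E(\bar{\mathbb Q}(t))$. By Shioda's formula [Sh, Theorem 8.6], a section $Q$ of a rational elliptic surface has canonical height
$$\hat h(Q)=2+2(Q\cdot O)-\sum\mathrm{contr}(Q),$$
where the sum runs over the reducible fibres. The contribution is $0$ or $\frac12$ for $\mathrm I_2$, and $0$ or $\frac43$ for $\mathrm{IV}^*$. So every section of infinite order has height at least $\frac16$. The coordinates of $\mathcal P$ are polynomials in $t$ of degrees at most $2$ and $3$ respectively. Thus $\mathcal P$ does not meet the zero section, and $\hat h(\mathcal P)\le2<p^2/6$. Hence $\mathcal P$ is not divisible by $p$.

The translations in the geometric Galois group form an $\mathrm{SL}_2(\mathbb Z/N)$-submodule of $M$. Suppose that it is proper. Since $M/pM$ is irreducible, it lies in $pM$. The Kummer cocycle modulo $pM$ then factors through $\mathrm{SL}_2(\mathbb Z/N)$. By (2.1) with $\lambda=-1$, it is a coboundary. This would make $\mathcal P$ divisible by $p$ over $\bar{\mathbb Q}(t)$, a contradiction. ∎

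**Proposition 9.** *Let $G\subset\mathrm{GL}_2(\mathbb Z/N)$ be a subgroup with $\det G=\Delta$, and let $Z:G\to M$ be a cocycle. Let $\Delta_0\subset\Delta$ be a subgroup such that $g_a\in G$ and $Z(g_a)=0$ for all $a\in\Delta_0$. Let $m$ be a multiple of $[\Delta:\Delta_0]$ with*
$$m\ge\frac{2N^5}{|G\cap\mathrm{SL}_2(\mathbb Z/N)|}.$$
*Then there are an extension $k/F$ of degree $m$, an elliptic curve $E/k$ with mod $N$ Galois image $G$, and a point $P\in E(k)$ whose Kummer class in $H^1(k,E[N])$ is the inflation of $[Z]$.*

*Proof.* The graph $\Gamma=\{(Z(g),g):g\in G\}$ is a subgroup of $\mathcal A$. Let $X/F$ be the smooth projective curve with function field $\mathcal L^\Gamma$. It is geometrically irreducible because $\det G=\Delta$.

By Lemma 8(2), $\mathcal L^\Gamma$ embeds in $\mathbb Q(\zeta_N)^{\Delta_0}((s))$. The $s$-adic valuation therefore defines a closed point of $X$ whose degree divides $[\Delta:\Delta_0]$. A multiple of this point is an effective divisor of degree $m$.

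The map $t:X\to\mathbb P^1$ has degree $\nu=[\mathcal A:\Gamma]<N^5/|G\cap\mathrm{SL}_2(\mathbb Z/N)|$, and it has at most four branch points. By Riemann–Hurwitz, the genus $g_X$ satisfies
$$2g_X-2\le-2\nu+4(\nu-1).$$
Hence $2g_X<2\nu<m$. By Riemann–Roch, our divisor of degree $m$ is base-point free. Since $F$ is infinite, it is the polar divisor of a function $f\in F(X)$. Thus $[F(X):F(f)]=m$.

Apply Hilbert's irreducibility theorem to $\mathcal L/F(f)$. For infinitely many $f_0\in F$, the place $f=f_0$ has a single extension to $\mathcal L$, with residue degree $[\mathcal L:F(f)]$. The corresponding closed point of $X$ has a residue field $k$ of degree $m$ over $F$. It is unramified in $\mathcal L$, with decomposition group $\Gamma$.

Choose such a point outside the singular fibres, and let $(E,P)$ be the specialization of $(\mathcal E,\mathcal P)$ there. Specialization gives equivariant bijections on the $N$-torsion points and on the $N$-division points of $\mathcal P$. So the Galois group of $k$ acts on the $N$-division points of $P$ with image $\Gamma$, as required. ∎

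### 5.2 Two cocycles

**Example A: degrees divisible by $p^j$.** For $j=1$ this is a variant of an example of Ranieri [Ra].

Take $N=p^{2j}$, $F=\mathbb Q$ and $\theta=1$. Let $\ell:(\mathbb Z/N)^\times\to\mathbb Z/p^j$ be the homomorphism with $\ell(1+p)=1$. It vanishes on every $\delta\equiv1\pmod{p^{j+1}}$. Put
$$G=\left\{g=\begin{pmatrix}1+p^j\ell(\delta)&0\\ \gamma&\delta\end{pmatrix}:\ \delta\in(\mathbb Z/N)^\times,\ \gamma\in p^j\mathbb Z/N\mathbb Z\right\},\qquad Z(g)=\gamma e_2 .$$
The lower left entry of a product $gg'$ is $\gamma+\delta\gamma'$. So $G$ is a group and $Z$ is a cocycle.

*The cocycle is locally trivial.* If $\delta\equiv1\pmod{p^{j+1}}$, then $Z(g)=(g-1)e_1$. Otherwise $\delta-1$ divides $\gamma$, and $Z(g)$ is a multiple of $(g-1)e_2$.

*Its class has order $p^j$.* Clearly $p^jZ=0$. Suppose that $iZ$ is the coboundary of $xe_1+ye_2$. Evaluating at $\mathrm{diag}(1+p^j,1+p)$ gives $p^jx=0$. Evaluating at $l(p^j)$ then gives $ip^j=p^jx=0$, so $p^j\mid i$.

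The group $\det G$ contains all $(p-1)$-th roots of unity and the element $(1+p^j)(1+p)\not\equiv1\pmod{p^2}$. So $\det G=(\mathbb Z/N)^\times$. We may take $\Delta_0=\ker\ell$, of index $p^j$. Also $|G\cap\mathrm{SL}_2|\ge p^j$.

Proposition 9 therefore applies to every multiple $m$ of $p^j$ with $m\ge2p^{9j}$. The resulting field $k$ has degree $m$ over $\mathbb Q$. It does not contain $\mathbb Q(\zeta_p)^+$, because the determinant is surjective.

**Example B: degrees divisible by $(p-1)/2$.** Take $N=p^2$, $F=\mathbb Q(\zeta_p)^+$ and $\theta=(\zeta_p-\zeta_p^{-1})^2$. Then $\Delta=\{a:a\equiv\pm1 \pmod p\}$, and $\epsilon(a)\equiv a\pmod p$. Put
$$G=\left\{g=\begin{pmatrix}\eta&\eta\gamma\\ \gamma&\delta\end{pmatrix}:\ \eta=\pm1,\ \ \gamma\equiv0,\ \delta\equiv1\pmod p\right\},\qquad Z(g)=\eta\gamma\,e_1 .$$
The product of the elements with parameters $(\eta,\gamma,\delta)$ and $(\eta',\gamma',\delta')$ has parameters $(\eta\eta',\ \eta'\gamma+\gamma',\ \delta\delta')$. So $G$ is a group, and
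$$Z(gg')=(\eta\gamma+\eta\eta'\gamma')\,e_1=Z(g)+gZ(g').$$

*The cocycle is locally trivial.* If $\gamma=0$, then $Z(g)=0$. If $\eta=-1$, then $Z(g)=(g-1)(\tfrac\gamma2e_1)$. If $\eta=1$ and $\gamma\ne0$, then $g-1$ is $p$ times an invertible matrix, so $(g-1)M=pM$ contains $Z(g)$.

*Its class is nonzero.* Suppose that $Z$ is the coboundary of $xe_1+ye_2$. Evaluating at $\mathrm{diag}(1,1+p)$ gives $py=0$. Evaluating at $\begin{pmatrix}1&p\\p&1\end{pmatrix}$ gives $py=p$, a contradiction.

We have $\det G=\Delta$ and $|G\cap\mathrm{SL}_2|=p$. For every $a\in\Delta$, the matrix $g_a=\mathrm{diag}(\epsilon(a),\epsilon(a)a)$ lies in $G$, and $Z(g_a)=0$. So we may take $\Delta_0=\Delta$.

Proposition 9 therefore applies to every $m\ge2p^9$. The resulting field has degree $m(p-1)/2$ over $\mathbb Q$.

### 5.3 Proof of Theorem 3

In both examples $Z$ is locally trivial, so the point $P$ given by Proposition 9 is locally divisible by $N$. The Kummer map and inflation are injective. Hence the order of $P$ in $E(k)/NE(k)$ equals the order of $[Z]$. Example A with $m=d\ge p^{10j}$ proves part 2.

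In part 1, the condition is necessary by Corollary 2(c). Conversely, let $d\ge p^{10}$. If $p\mid d$, use Example A with $j=1$ and $m=d$. If $p-1\mid2d$, use Example B with $m=2d/(p-1)>2p^9$. In either case we obtain a counterexample $P\in E(k)$ for $p^2$, with $[k:\mathbb Q]=d$.

It remains to pass from $p^2$ to $p^n$. In both cases $pZ=0$, so $P\in pE(k)$. In both cases $M^G$ is killed by $p$. In Example A this follows from $\mathrm{diag}(1+p,1+p)\in G$, and in Example B from $\mathrm{diag}(-1,1),\ \mathrm{diag}(1,1+p)\in G$. So $E(k)$ has no point of order $p^2$.

The point $p^{n-2}P$ is locally divisible by $p^n$. Suppose that $p^{n-2}P=p^nQ$ with $Q\in E(k)$. Then $P-p^2Q$ has $p$-power order and lies in $pE(k)$. As $E(k)$ has no point of order $p^2$, this forces $P=p^2Q$, a contradiction. Hence $p^{n-2}P$ is a counterexample for $p^n$. ∎
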